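\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\e}{\epsilon}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vv}{\overrightarrow}

\begin{document}

\title[Pointwise pinching and nilpotent groups]{\bf Pointwise pinching and nilpotent fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that at each point $x$ of a complete manifold the sectional curvatures lie in $[-a^2\kappa(x),-\kappa(x)]$, where $\kappa\ge 0$ may vanish and may be unbounded. We prove that every finitely generated amenable subgroup of the fundamental group is virtually $k$-step nilpotent with $k\le a$. We also show that the bound is attained: every pinched negatively curved manifold with virtually $k$-step nilpotent fundamental group carries a complete metric of curvature within $[-k^2,-1]$. This settles a question of Belegradek and Kapovitch.
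\end{abstract}
\maketitle

\section{Introduction}

Curvature pinching limits how far from abelian a nilpotent fundamental group can be. Answering a question of M.~Gromov, I.~Belegradek and V.~Kapovitch~\cite{BK05} showed that if $M$ is complete with $-a^2\le\sec(M)\le-1$, and $\pi_1(M)$ contains a $k$-step nilpotent subgroup, then $a\ge k$. Here we obtain the same bound by comparing curvatures at only one point at a time.

For $a\ge 1$, call a Riemannian manifold {\it pointwise $a^2$-pinched} if there is a function $\kappa\ge0$ such that every sectional curvature at $x$ lies in $[-a^2\kappa(x),-\kappa(x)]$. No upper bound, positive lower bound, or derivative bound is imposed on $\kappa$.

\begin{thm}\label{thm: bound}
If a $k$-step nilpotent group acts freely and isometrically on a pointwise $a^2$-pinched Hadamard manifold, then $a\ge k$. In particular, this holds for $k$-step nilpotent subgroups of the fundamental group of a complete pointwise $a^2$-pinched manifold.
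\end{thm}

The argument of~\cite{BK05} uses Ricci flow smoothing, collapsing theory, and the exponential convergence of geodesics, and each of these needs uniform curvature bounds. There is also a difficulty when $\kappa$ stays between two positive constants. Riccati comparison then bounds the ratio of the contraction rates along a geodesic by $a^2$ rather than $a$~\cite{Has}, and this cannot be improved at individual times~\cite{GHK}. Y.~Guedes Bonthonneau~\cite{GB} showed that the Lyapunov exponents of a closed geodesic nevertheless have ratio at most $a$. Lemma~\ref{lem: compare} below is a finite time counterpart of his result.

We keep Gromov's strategy~\cite{BuKa} of playing an upper bound on the displacement of a commutator against a lower bound. Collapsing theory is replaced by the flat connection of B.~Bowditch~\cite{Bow}, which turns out to exist under pointwise pinching. A remark in~\cite{BK05} proposed this connection as a route to the weaker bound $a\ge k-1$ in the uniformly pinched case.

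Amenable fundamental groups of uniformly pinched manifolds are virtually nilpotent~\cite{BuSc, Bow, BGS}. The usual proof rests on the Margulis lemma, which requires a lower curvature bound. For finitely generated groups pointwise pinching is enough.

\begin{thm}\label{thm: amenable}
If $M$ is complete and pointwise $a^2$-pinched, then every finitely generated amenable subgroup of $\pi_1(M)$ is virtually nilpotent.
\end{thm}

Under uniform pinching finite generation is automatic~\cite{Bow}. We do not know whether this is so under pointwise pinching.

In the opposite direction, \cite{BK05} constructs metrics of curvature within $[-(k+\e)^2,-1]$ for every $\e>0$, and leaves open whether one can take $\e=0$ when $k\ge 2$. One always can.

\begin{thm}\label{thm: attained}
Suppose that $M$ admits a complete metric of curvature between two negative constants, and that $\pi_1(M)$ is virtually $k$-step nilpotent. Then $M$ admits a complete metric with $-k^2\le\sec\le-1$.
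\end{thm}

The closest earlier results concern left-invariant metrics on solvable extensions of nilpotent Lie groups. They are due to P.~Eberlein and J.~Heber~\cite{EH} for $2$-step groups, and to B.~Healy~\cite{Hea} for Carnot groups. Theorem~\ref{thm: attained} needs no grading of the nilpotent group. Since Theorem~\ref{thm: bound} does not assume discreteness, it also removes the lattice hypothesis from the lower bound in~\cite[Theorem 4.3]{Hea}.

A finitely generated torsion free virtually nilpotent group is the fundamental group of a closed infranilmanifold~\cite{Dek}. Hence Theorems~\ref{thm: bound}, \ref{thm: amenable} and~\ref{thm: warp} give the following.

\begin{cor}
For a finitely generated amenable group $\G$ and $a\ge1$, the following are equivalent:\newline
{\rm(1)} $\G$ is the fundamental group of a complete manifold with $-a^2\le\sec\le-1$;\newline
{\rm(2)} $\G$ is the fundamental group of a complete pointwise $a^2$-pinched manifold;\newline
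{\rm(3)} $\G$ is torsion free and virtually nilpotent of step at most $a$.
\end{cor}

\section{Proof of Theorem~\ref{thm: bound}}\label{sec: bound}

Let $X$ be a pointwise $a^2$-pinched Hadamard manifold of dimension $n$. We take $-\kappa(x)$ to be the largest sectional curvature at $x$, so that $\kappa$ is continuous and $|R|=O(\kappa)$.

Fix a Busemann function $b$. It is $C^2$ by~\cite{HI}. Put $T=-\nabla b$ and $U=\mathrm{Hess}\,b=-\nabla T$, and let $\phi_t$ be the flow of $T$. Flow lines are geodesics, and we always parametrize them so that at time $t$ they lie on the horosphere $H_t=\{b=-t\}$.

The Hessian of a distance function $d(q,\cdot)$ is the minimum of the index form over normal fields $V$ along a segment from $q$, with prescribed end values. The index form lies between $\int(|V'|^2+\kappa|V|^2)$ and $a^2$ times this integral. Hence, orthogonally to the gradient, the eigenvalues of the Hessian have ratio at most $a^2$. Letting $q$ go to infinity, we get
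\begin{equation}\label{eq: U}
u\le U\le a^2u\quad\text{on }T^\perp,
\end{equation}
where $u\ge0$ is the least eigenvalue of $U$ on $T^\perp$.

Let $E=\R e_0\oplus E_0$ be an orthogonal splitting of Euclidean $n$-space, with $|e_0|=1$.

\begin{lem}\label{lem: flat}
There is a $C^1$ trivialization $\theta\colon TX\to E$, isometric on fibers, with $\theta(T)=e_0$, in which the Levi-Civita connection is $d+\omega$ with
\[\omega(T)=0,\qquad \omega(v)e_0=-\theta(Uv),\qquad |\omega(v)|\le C(n,a)\,u\,|v|.\]
Every isometry $g$ preserving $T$ satisfies $g^*\theta=A_g\theta$ for a constant $A_g\in O(E_0)$.
\end{lem}

\begin{proof}
For $v\perp T$ the Jacobi field $J(t)=d\phi_t(v)$ satisfies $J'=-UJ$ and $|J|''\ge\kappa|J|$. Thus $|J|$ is convex and nonincreasing, and
\begin{equation}\label{eq: tail}
\int_t^\infty\kappa|J|\le-|J|'(t)\le\min\{a^2u|v|,\ |v|/t\},
\end{equation}
where $u$ is evaluated at the foot point of $v$. Let $P_t$ be parallel transport along the flow, and set $\nabla^t=P_t^{-1}(\phi_t^*\nabla) P_t$. Then
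\[\nabla^t_v-\nabla_v=\int_0^tP_r^{-1}R(T,d\phi_r v)P_r\,dr .\]
By (\ref{eq: tail}), $\nabla^t$ converges uniformly to a continuous metric connection $\nabla^\infty$, with $\nabla^\infty_T=\nabla_T$ and $|\nabla^\infty_v-\nabla_v|=O(u|v|)$. The field $T$ is $\nabla^\infty$-parallel because $|\nabla_v^tT|=|J'(t)|\le-a^2|J|'(t)\to0$.

The holonomy of $\nabla^t$ around the boundary of a disk $\Sigma$ differs from the identity by $O(\int_{\phi_t\Sigma}\kappa)$. The area element of $\phi_t\Sigma$ is $O(|J_1|+|J_2|)$ for two fields $J_1,J_2$ as above, so this bound is integrable in $t$ by (\ref{eq: tail}). Therefore $\nabla^\infty$ has trivial holonomy, and we let $\theta$ be a $\nabla^\infty$-parallel coframe. The last claim holds because $g$ preserves $\nabla^\infty$.
\end{proof}

For $w\in E_0$, the vector field $\theta^{-1}(w)$ is $C^1$, complete, and tangent to the horospheres. Let $\Phi_x(w)$ be the image of $x$ under its time one map. We call $r\mapsto\Phi_x(rw)$, $r\in[0,1]$, a {\it $\theta$-segment}.

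Fix a flow line $c$ and a finite family $\mathcal C$ of flow lines, and put
\[D(t)=\max_{c'\in\mathcal C}d(c(t),c'(t)).\]
This function is convex and nonincreasing on $\R$. Assume for now that it is not constant. Then it is positive, and we define $\tau(t)>0$ and $\e(t)$ by
\[D(t-\tau(t))=2D(t),\qquad \e(t)=D(t)/\tau(t).\]
The function $\tau$ takes the place of the curvature scale. Using right derivatives, convexity gives $|D'(t)|\le\e(t)\le|D'(t-\tau)|$, and $1-\tau'=2D'(t)/D'(t-\tau)$. Therefore
\begin{equation}\label{eq: tau}
|(\log D)'|\le\frac1\tau,\qquad|\tau'|\le1,\qquad\frac1\tau\le(\log\tau)'-2(\log D)'.
\end{equation}
Moreover $\e(t)\to0$ as $t\to\infty$. Indeed, either $t-\tau\to\infty$, so that $D'(t-\tau)\to0$, or the nondecreasing function $t-\tau$ is bounded above, so that $\tau\to\infty$.

Let $B^L_t$ be the ball of radius $LD(t)$ about $c(t)$ in the intrinsic metric of $H_t$. Define $\alpha\in[0,\pi/2)$ by $\cos\alpha=2a/(1+a^2)$. The next proposition is proved in Appendix~\ref{app: horo}.

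\begin{prop}\label{prop: ball}
Let $n\ge3$, $L\ge2$ and $\delta>0$. The following hold for all large $t$, with implied constants depending only on $n,a,L$.

{\rm(i)} The point $c'(t)$ lies in $B^2_t$ for each $c'\in\mathcal C$. For $x,y\in B_t^L$ there is a unique $\vv{xy}\in E_0$ of norm at most $3LD$ with $\Phi_x(\vv{xy})=y$, and $|\vv{xy}|=(1+O(\e))\,d(x,y)$.

{\rm(ii)} For $x,y,z\in B^L_t$ we have $\vv{xz}=\vv{xy}+\vv{yz}+O(\e\min\{|\vv{xy}|,|\vv{yz}|\})$.

{\rm(iii)} Let $c'\ne c$ be any flow line. On an interval of large times on which $c'(t)\in B^L_t$, the vector $y(t)=\vv{c(t)c'(t)}$ is $C^1$, and there is a $C^1$ function $\eta$ with values in $E$ such that
\[\eta=O(\e),\qquad y'=-\eta+O(\e^2),\qquad\la\eta,e\ra\ge0\ge\la\eta',e\ra\]
for every $e\in E_0$ with $\angle(e,y)\le\pi/2-\alpha-\delta$.

{\rm(iv)} If in {\rm(iii)} we have $c'=\g c$ for an isometry $\g$ that preserves $b$ and has $A_\g=I$, then $\Phi_{c(t)}(jy)=\g^jc(t)$ for all $j\in\mathbb Z$, and $|y'|=O(|y|/\tau)$.
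\end{prop}

If $g$ preserves $b$ and $gc(t)\in B^L_t$, we write $w_g(t)=\vv{c(t)\,gc(t)}$. Since $\vv{gx\,gy}=A_g\vv{xy}$, part (ii) gives
\begin{equation}\label{eq: product}
w_{gh}=w_g+A_gw_h+O(\e\min\{|w_g|,|w_h|\}).
\end{equation}

Call a Lipschitz curve $y$ in $E_0$ {\it admissible} if, for each nonzero $e\in E_0$, the function $\la y,e\ra$ is convex and nonincreasing on every compact interval on which $y\ne0$ and $\angle(y,e)<\pi/2-\alpha$. Write $m_y=-(\log|y|)'$. The next lemma is proved in Appendix~\ref{app: ode}.

\begin{lem}\label{lem: compare}
Let $w,z$ be nowhere vanishing curves on a compact interval, all of whose linear combinations are admissible. Then $0\le m_w\le a^2m_z$ and $m_z\le a^2m_w$ almost everywhere. For $\beta>a$, the function
\[F=|w|^\beta\,m_w^{(\beta-1)/2}\,|z|^{-1}\]
satisfies $F(t_2)\le C(a,\beta)F(t_1)$ for almost all $t_1<t_2$.
\end{lem}

We need one more observation. The union $P$ of all geodesics parallel to a given geodesic is closed and convex. Unless $P$ is a single geodesic, each of its points lies on a flat strip, so that $\kappa=0$ on $P$. In either case $P$ is isometric to a convex subset of a Euclidean space. Thus an isometry preserving $P$ attains its minimal displacement. Also, by Bieberbach's theorem, a group that acts freely and properly on $X$ and preserves $P$ is virtually abelian.

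\begin{proof}[Proof of Theorem~\ref{thm: bound}]
Let $\G$ be the group. Suppose that $a<k$, so that $k\ge 2$, and fix $\beta\in(a,k)$. We may assume that $\G$ is finitely generated. It is torsion free, so its finite index subgroups are also $k$-step nilpotent.

Let $\g\ne1$ be a central element of $\G$ that lies in $[\G,\G]$. Its displacement function has no minimum. Otherwise the minimum set would split as $Y\times\R$, and translation along $\R$ would be a homomorphism $\G\to\R$ that is nonzero on $\g$. A convex function without a minimum gives rise to a Busemann function invariant under all isometries that preserve the convex function~\cite[Lemma 3.9]{BGS}. So $\G$ preserves some Busemann function $b$. If $n=2$, then $\G$ acts freely on a horocycle and is abelian. Hence $n\ge3$.

A compact connected solvable Lie group is a torus, so after passing to a finite index subgroup we may assume that $A(\G)$ is abelian. Choose a finite generating set $S$ and a flow line $c$, and put $\mathcal C=\{sc:s\in S\}$. If $D$ were constant, then $\G$ would preserve the union of the geodesics parallel to $c$, and every element would attain its minimal displacement. We have just excluded this, so $D$ is not constant. By Proposition~\ref{prop: ball}(i), for each fixed $g\in\G$ the vector $w_g(t)$ is defined for large $t$ and is $O(D)$.

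\smallskip
{\it Step 1: the commutator estimate.} In this step constants may depend on the group elements involved. Put $[g,h]=g^{-1}h^{-1}gh$. Applying (\ref{eq: product}) to $gh=hg\,[g,h]$ gives
\begin{equation}\label{eq: comm}
A_{hg}w_{[g,h]}=(A_g-I)w_h-(A_h-I)w_g+O(\e|w_h|)+O(\e|w_{[g,h]}|).
\end{equation}
If $A_h=I$, this reads $w_{[g,h]}=(I-A_g^{-1})w_h+O(\e|w_h|)$. Taking the commutator with $g$ a total of $k$ times yields the identity, so $(I-A_g^{-1})^kw_h=O(\e|w_h|)$. The operator $I-A_g^{-1}$ is normal, and therefore
\begin{equation}\label{eq: kernel}
(I-A_g^{-1})w_h=O(\e|w_h|),\qquad w_{[g,h]}=O(\e|w_h|)\qquad\text{if }A_h=I.
\end{equation}

Let $E_1\subset E_0$ be the fixed space of $A(\G)$, and let $h$ be any commutator, so that $A_h=I$. By (\ref{eq: kernel}), the component of $w_h$ orthogonal to $E_1$ is $O(\e D)$. Each $A_g-I$ has image orthogonal to $E_1$, so by (\ref{eq: comm}) the component of $w_h$ in $E_1$ is $O(\e D)$ as well.

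Now choose $\g=[g_k,[\dots[g_2,g_1]\dots]]\ne1$, and put $f=|w_\g|>0$. Then $A_\g=I$, and the last two paragraphs give
\begin{equation}\label{eq: upper}
f=O(\e^{k-1}D)=O(D^k\tau^{1-k}).
\end{equation}

\smallskip
{\it Step 2: a lower bound for $f$.} Put
\[\Psi=D^\beta\tau^{-(\beta-1)/2}f^{-1},\qquad\Theta(t)=\int_0^t\frac{dr}{\tau(r)}.\]
By (\ref{eq: tau}), $\Theta(t)\to\infty$. We claim that
\begin{equation}\label{eq: lower}
\limsup_{t\to\infty}\frac{\log\Psi(t)}{\Theta(t)}\le0 .
\end{equation}
By (\ref{eq: tau}) and Proposition~\ref{prop: ball}(iv), the functions $\log D$, $\log\tau$ and $\log f$ are Lipschitz in $\Theta$ for large $t$. Fix $K\ge1$ and define $t_j$ by $\Theta(t_j)=jK$. It suffices to show that
\[\limsup_{j\to\infty}\Psi(t_{j+1})/\Psi(t_j)\le C_0\]
with $C_0$ independent of $K$.

Pass to a subsequence that realizes this upper limit. On $[t_j,t_{j+1}]$ use the time variable $(t-t_j)/\tau(t_j)$. Divide $\tau$ by $\tau(t_j)$, divide $D$ and all $w_s$, $s\in S$, by $D(t_j)$, and divide $w_\g$ by $f(t_j)$. By (\ref{eq: tau}) and Proposition~\ref{prop: ball}(iii)--(iv), the rescaled functions are uniformly bounded and Lipschitz, with bounds depending on $K$. Along a further subsequence they converge uniformly to functions $\tau,D,w_s,z$ on an interval $[0,t_*]$.

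In the limit $\tau(0)=D(0)=|z(0)|=1$, the functions $\tau$, $D$, $|z|$ are positive, and $m_z\le C/\tau$ with $C$ independent of $K$. By Proposition~\ref{prop: ball}(i), each $|w_s|$ is convex and nonincreasing, and $D=\max_s|w_s|$. We must bound
\[\Psi_*=D(t_*)^\beta\,\tau(t_*)^{-(\beta-1)/2}\,|z(t_*)|^{-1}.\]

We first show that all linear combinations of $w_s$ and $z$ are admissible. Given $\lambda\in\R$, let $N_j$ be the integer part of $\lambda D(t_j)/f(t_j)$. By (\ref{eq: upper}), $N_jf(t_j)/D(t_j)\to\lambda$. On $[t_j,t_{j+1}]$ the point $\g^{N_j}sc(t)$ lies in $B^L_t$ for some $L=L(K,\lambda)$. By (\ref{eq: product}) and Proposition~\ref{prop: ball}(iv),
\[w_{\g^{N_j}s}=N_jw_\g+w_s+O(\e D).\]
After rescaling, these curves converge to $y=w_s+\lambda z$. Consider a compact interval on which $y\ne 0$ and $\angle(y,e)<\pi/2-\alpha$. By Proposition~\ref{prop: ball}(iii), the function $\la y,e\ra$ is there a uniform limit of convex nonincreasing functions, namely primitives of the rescaled functions $-\la\eta,e\ra$. So $y$ is admissible. The elements $\g^{N_j}$ with $\lambda=1$ show in the same way that $z$ is admissible, and admissibility is preserved by scalar multiplication.

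Put $t'=\max\{0,t_*-\tau(t_*)\}$. Then $D(t')\le2D(t_*)$, with equality if $t'>0$. Choose $s$ with $|w_s(t_*)|=D(t_*)$. Integrating $m_z\le a^2m_{w_s}$ over $[t',t_*]$ gives
\begin{equation}\label{eq: crude}
|z(t')|\le2^{a^2}|z(t_*)|.
\end{equation}
If $t'=0$, then $1=\tau(0)\le\tau(t_*)+t_*\le2\tau(t_*)$ and $D(t_*)\le1$, so (\ref{eq: crude}) bounds $\Psi_*$.

If $t'>0$, choose instead $s$ with $|w_s(t')|=2D(t_*)$. Since $|w_s(t_*)|\le D(t_*)$, convexity gives $-|w_s|'\ge D(t_*)/\tau(t_*)$ on $(0,t')$. Also $m_{w_s}\le a^2m_z\le a^2C/\tau$. Apply Lemma~\ref{lem: compare} on $[0,t']$, and let $t_1\to0$ and $t_2\to t'$. We get
\[(2D(t_*))^\beta\,(2\tau(t_*))^{-(\beta-1)/2}\,|z(t')|^{-1}\le C(a,\beta)\,(a^2C)^{(\beta-1)/2}.\]
With (\ref{eq: crude}) this again bounds $\Psi_*$ independently of $K$, which proves (\ref{eq: lower}).

\smallskip
{\it Step 3: the contradiction.} The numbers $p=k-\beta$ and $q=k-1-(\beta-1)/2$ are positive, and (\ref{eq: upper}) says that $D^{-p}\tau^q=O(\Psi)$. By (\ref{eq: lower}) and the last inequality in (\ref{eq: tau}), for each $\delta>0$ we have
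\[q\log\tau-p\log D\le\delta\Theta+O(1)\le\delta(\log\tau-2\log D)+O(1).\]
Taking $\delta$ small gives $\tau=O(D^\vartheta)$ for some $\vartheta>0$. In particular $\tau$ is bounded, so $D=\e\tau\to0$. The time it takes $D$ to fall from $2^{1-j}$ to $2^{-j}$ is a value of $\tau$, and is $O(2^{-j\vartheta})$. These times are summable, so $D$ vanishes in finite time. This is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm: amenable}}

We run the classical Zassenhaus argument in the balls $B_t^L$. Let $\G$ be the subgroup in question and $X$ the universal cover of $M$. Amenable subgroups of surface groups are virtually abelian, so assume $n\ge3$.

An amenable group of isometries of a Hadamard manifold preserves a flat or fixes a point at infinity~\cite{BuSc,AB}. In the first case $\G$ is virtually abelian. In the second there are a Busemann function $b$ and a homomorphism $\chi\colon\G\to\R$ with $b\circ g=b-\chi(g)$. Then $\G$ preserves $T$, so Lemma~\ref{lem: flat} applies.

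By the Tits alternative $A(\G)$ is virtually solvable. After passing to a finite index subgroup, we may assume that the closure of $A(\G)$ is a torus. Then $N=\ker A\cap\ker\chi$ contains $[\G,\G]$. A dense subgroup of a connected group is generated by its elements in any neighborhood of the identity. Hence $\G$ has a finite symmetric generating set $S$ with $\|A_s-I\|\le1/4$ for all $s\in S$.

Fix a flow line $c$. Let $\mathcal C$ consist of the flow lines $t\mapsto gc(t-\chi(g))$, where $g$ is an element of $S$ or a commutator of two such elements. If $D$ is constant, then $\G$ preserves the union of the geodesics parallel to $c$ and is virtually abelian. So assume that $D$ is not constant, and put $h=\max_S|\chi|$.

\smallskip
{\it Case 1: $h=0$, or $\tau$ is unbounded on $[0,\infty)$.} We can choose an arbitrarily large $t$ for which $\delta=\e(t)+h/\tau(t)$ is as small as we please. By (\ref{eq: tau}), $D$ and $\tau$ vary by factors $1+O(\delta)$ on $[t-h,t+h]$.

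Let $\g\in N$ satisfy $|w_\g(t)|\le2D(t)$, let $s\in S$, and put $t'=t+\chi(s)$. Proposition~\ref{prop: ball}(iv) and continuity show that $w_\g$ is defined between $t$ and $t'$, and that
\[w_\g(t')=w_\g(t)+O(\delta|w_\g(t)|).\]
The point $x=sc(t)$ lies in $B^2_{t'}$. Apply Proposition~\ref{prop: ball}(ii) to the triples $c(t'),x,\g x$ and $c(t'),\g c(t'),\g x$. Since $A_\g=I$, this gives
\[\vv{x\,\g x}=w_\g(t')+O(\delta|w_\g(t')|).\]
Moving this $\theta$-segment by $s^{-1}$, we obtain $w_{s^{-1}\g s}(t)=A_s^{-1}w_\g(t)+O(\delta|w_\g(t)|)$. By (\ref{eq: product}), at time $t$ we have
\[w_{[s,\g]}=(I-A_s^{-1})w_\g+O(\delta|w_\g|).\]
The constants do not depend on $\g$, so for small $\delta$ we get $|w_{[s,\g]}|\le\frac12|w_\g|$.

Commutators of two generators lie in $N$ and satisfy $|w_\g|\le 2D$. By induction, each $[s_j,[\dots[s_2,s_1]\dots]]$ with $s_i\in S$ moves $c(t)$ by at most $2^{3-j}D(t)$. The action is free and proper, so for large $j$ all these commutators are trivial. Thus $\G$ is nilpotent.

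\smallskip
{\it Case 2: $h>0$ and $\tau$ is bounded on $[0,\infty)$.} Then $D$ decays exponentially. Choose $s\in S$ with $\chi(s)=h$, and put $x_j=s^{-j}c(jh)$. Since $d(x_j,x_{j+1})\le D((j+1)h)$, the points $x_j$ converge to some $x$. From $sx_{j+1}=\phi_hx_j$ we get $sx=\phi_hx$, so the flow line $l$ through $x$ is an axis of $s$.

For $g\in\G$ the geodesics $l$ and $gl$ are asymptotic, so $d(x,s^{-j}gs^jx)$ is bounded for $j\ge0$. By properness $g$ commutes with a positive power of $s$, and hence $gl$ is parallel to $l$. Thus $\G$ preserves the union of the geodesics parallel to $l$, and is virtually abelian.\qed

\section{The optimal pinching is attained}

The notation of this section is independent of the previous ones. Let $G$ be a simply-connected $k$-step nilpotent Lie group, and $K$ a compact group of automorphisms of $G$. Let $G\rtimes K$ act on $G\times\R$ through the first factor.

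\begin{thm}\label{thm: warp}
There is a complete $G\rtimes K$-invariant metric on $G\times\R$ with $-k^2\le\sec\le-1$.
\end{thm}

\begin{proof}
We use the ansatz of~\cite{BK05} with different warping functions. Fix a $K$-invariant inner product on the Lie algebra $\mathfrak g$. Let $F_i$ be the orthogonal complement of the $(i+1)$st term of the lower central series in the $i$th term. Then $\mathfrak g=F_1\oplus\dots\oplus F_k$ and $[F_i,F_j]\subset\bigoplus_{l\ge i+j}F_l$. For positive functions $h_i$, the metric
\[dr^2+\sum_ih_i(r)^2\la\ ,\ \ra|_{F_i}\]
is complete and $G\rtimes K$-invariant. If $k=1$, take $h_1=e^{-r}$. From now on $k\ge2$.

Identify the tangent spaces of $G\times\{r\}$ isometrically with $\mathfrak g$ by rescaling each $F_i$. The bracket becomes a bracket $B_r$, whose component $F_i\times F_j\to F_l$ is the original one multiplied by $h_l/(h_ih_j)$. Let $\Lambda$ and $\Lambda_2$ act on $F_i$ by $\lambda_i=-h_i'/h_i$ and by $h_i''/h_i$, respectively.

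Each tangent plane has an orthonormal basis $t\partial_r+U$, $V$ with $U,V\in\mathfrak g$. We use the Gauss, Codazzi and Riccati equations, together with the curvature formula for left-invariant metrics~\cite[7.30]{Bes}. They give $-\sec=Q_0+tQ_1+Q_2$, where
\begin{align*}
Q_0&=t^2\la\Lambda_2V,V\ra+\la\Lambda U,U\ra\la\Lambda V,V\ra-\la\Lambda U,V\ra^2,\\
Q_1&=3\la[U,V],\Lambda V\ra-\la[V,\Lambda V],U\ra-\la[U,\Lambda V],V\ra-2\la[\Lambda U,V],V\ra,\\
Q_2&=\tfrac34|[U,V]|^2+\tfrac12\la[U,[U,V]],V\ra+\tfrac12\la[V,[V,U]],U\ra\\
&\qquad-|\Sigma(U,V)|^2+\la\Sigma(U,U),\Sigma(V,V)\ra .
\end{align*}
Here the brackets are those of $B_r$, and $2\la\Sigma(U,V),Z\ra=\la[Z,U],V\ra+\la[Z,V],U\ra$. The term $Q_0$ is a weighted average of the numbers $h_i''/h_i$ and $\lambda_i\lambda_j$, with weights that depend only on $t,U,V$.

\smallskip
{\it The graded model.} Let $B^0$ be the graded bracket, which keeps only the components $F_i\times F_j\to F_{i+j}$. Let $\Lambda_0$ act on $F_i$ by $i$. It is a derivation of $B^0$. Denote by $Q^\delta$ the expression $Q_0+tQ_1+Q_2$ formed with the bracket $\delta B^0$ and with $\Lambda=\Lambda_0$, $\Lambda_2=\Lambda_0^2$. We claim that
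\begin{equation}\label{eq: model}
1\le Q^\delta\le k^2\qquad\text{for all sufficiently small }\delta\ge0 .
\end{equation}
This is the homogeneous situation considered in~\cite{EH,Hea}. We give a direct proof of the form we need. In it, brackets and $Q_1,Q_2$ refer to $B^0$, so that $Q^\delta=Q_0+\delta tQ_1+\delta^2Q_2$. The derivation identity gives
\[Q_1=\la[U,V],\Lambda_0V\ra+\la[U,\Lambda_0V],V\ra-\la[V,\Lambda_0V],U\ra .\]

Write $U_i,V_i$ for the components in $F_i$. Then $k^2-Q_0\ge|U-U_k|^2+|V-V_k|^2$. Since $F_k$ is central, $Q_1$ and $Q_2$ are $O(|U-U_k|^2+|V-V_k|^2)$. This proves the upper bound in (\ref{eq: model}).

For the lower bound put $U'=U-U_1$, $V'=V-V_1$, $V''=V'-V_2$, and
\[\rho^2=|U'|^2+|U|^2|V'|^2+|V''|^2.\]
Expand $Q_0$ using $\Lambda_0=I+(\Lambda_0-I)$, $t^2+|U|^2=1$ and $U\perp V$. This gives
\[Q_0-1\ge3t^2|V_2|^2+8t^2|V''|^2+|U'|^2+|U|^2|V'|^2\ge3t^2|V_2|^2+\tfrac12\rho^2 .\]
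By the grading, $[U,V]-[U_1,V_1]$ is $O(\rho)$ and is orthogonal to $F_1\oplus F_2$. The same holds for $[U,\Lambda_0V]-[U_1,V_1]$. Also $[V,\Lambda_0V]=[V_1,V_2]+O(|V''|)$, and $\Sigma$ vanishes on $F_1\times F_1$. Hence
\begin{align*}
Q_1&=3\la[U_1,V_1],V_2\ra-\la[V_1,V_2],U_3\ra+O(\rho^2),\\
Q_2&=\tfrac34|[U_1,V_1]|^2-\tfrac12\la[V_1,[U_1,V_1]],U_3\ra+\tfrac12\la[U_1,[U_1,V_1]],V_3\ra+O(\rho^2).
\end{align*}
With $W=\delta[U_1,V_1]$ and $\Xi=tV_2+W/2$, these terms combine to give
\[Q^\delta-1\ge3|\Xi|^2-\delta\la[V_1,\Xi],U_3\ra+\tfrac\delta2\la[U_1,W],V_3\ra+\big(\tfrac12-O(\delta)\big)\rho^2.\]
We have $|U_3|,|V_3|\le\rho$ and $|U||W|\le2|\Xi|+2\rho$. So the two middle terms are $O(\delta(|\Xi|^2+\rho^2))$, and (\ref{eq: model}) follows.

\smallskip
{\it The warping functions.} For a large constant $s$, put
\[\psi=\frac1{1+e^r},\qquad p=1-\psi,\qquad m=\frac{k+1}2,\qquad h_i=s\,p^{-m}\psi^i .\]
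Then $\lambda_i=ip+m\psi$. With $x_i=m-i$ one finds
\[\lambda_i\lambda_j=p\,ij+\psi\,(m^2-px_ix_j),\qquad\frac{h_i''}{h_i}=p\,i^2+\psi\,(m^2-px_i^2+px_i).\]
Since $|x_i|\le m-1$ and $k\ge2$, both expressions in parentheses lie in $[\frac32,k^2-\frac32]$.

Furthermore $h_l/(h_ih_j)=s^{-1}p^m\psi^{l-i-j}$. Thus $B_r=\delta B^0+O(\psi/s)$ with $\delta=p^m/s\le1/s$, while $\Lambda=\Lambda_0+O(\psi)$. Since $Q_1$ is bilinear in $(B_r,\Lambda)$ and $Q_2$ is quadratic in $B_r$, we obtain, uniformly in $r$,
\[-\sec=p\,Q^\delta+\psi\,\big(\widetilde Q+O(1/s)\big),\qquad\tfrac32\le\widetilde Q\le k^2-\tfrac32 .\]
For large $s$, by (\ref{eq: model}), this is a convex combination of two numbers in $[1,k^2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: attained}]
By the classification in~\cite{BK06}, $M$ is diffeomorphic to the M\"obius band, or to the product of $\R$ with a flat Euclidean vector bundle over a closed infranilmanifold. The M\"obius band has a complete hyperbolic metric. In the other case let $G_0$ be the nilpotent Lie group on which the base is modelled, and let $l$ be the rank of the bundle. Then $G=G_0\times\R^l$ is $k$-step nilpotent, and $M$ is the quotient of $G\times\R$ by a discrete torsion free subgroup of $G\rtimes K$ for some compact $K$. The metric of Theorem~\ref{thm: warp} descends to $M$.
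\end{proof}

\appendix

\section{On small balls in horospheres}\label{app: horo}

This appendix proves Proposition~\ref{prop: ball}, in the notation of Section~\ref{sec: bound}. We start with a version of L.~Kovalev's theorem~\cite{Kov} that $\delta$-monotone maps are quasisymmetric. We need it up to the boundary, so we include a proof.

\begin{lem}\label{lem: qs}
Let $\dim E_0\ge2$, let $B\subset E_0$ be a closed ball centered at $0$, and let $0<\delta\le 1$. Suppose that $N\colon B\to E$ satisfies $N(0)=0$ and
\[\la N(x)-N(y),x-y\ra\ge\delta\,|N(x)-N(y)|\,|x-y|\qquad\text{for all }x,y\in B.\]
Then $|N(x)|\le C(\delta,L)|N(y)|$ whenever $|x|\le L|y|$.
\end{lem}

\begin{proof}
There is $\lambda=\lambda(\delta)>1$ with the following property: if $|N|\le M$ on a ball $B(p,r)\subset B$, then $|N|\le4M/\delta$ on $B\cap B(p,\lambda r)$. Indeed, suppose $|N(x)|>4M/\delta$, and put $e=N(x)/|N(x)|$. For $x'\in B(p,r)$ the direction of $N(x)-N(x')$ is within $\delta/2$ of $e$, so $\la e,x-x'\ra\ge\frac\delta2|x-x'|$. Thus, seen from $x$, the ball $B(p,r)$ lies in a cone of angular radius $\arccos(\delta/2)$. This is impossible if $|x-p|/r$ is close to $1$.

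Now let $y\ne0$ and $\hat y=y/|y|$. If $|p-y/4|\le\delta|y|/16$, then the directions of $p$ and $y-p$ are within $\delta/2$ of $\hat y$. Hence
\[\tfrac\delta2|N(p)|\le\la N(p),\hat y\ra\le\la N(y),\hat y\ra\le|N(y)|.\]
A bounded number of the above enlargements bounds $|N|$ by $C|N(y)|$ on $B(y/4,|y|/2)$, which contains $B(0,|y|/4)$. Further enlargements about $0$ finish the proof.
\end{proof}

For a $\theta$-segment $\sigma$, let $\ell(\sigma)$ be the integral of $u$ with respect to arclength. Consider a $C^1$ family of $\theta$-segments $\sigma(r)=\Phi_x(rw)$, with variation field $Y$, and let $\dot w$ be the variation of $w$. Since $d\theta=-\omega\wedge\theta$,
\begin{equation}\label{eq: var}
\partial_r\theta(Y)=\dot w-\omega(\partial_r\sigma)\theta(Y)+\omega(Y)w .
\end{equation}
If $\ell=\ell(\sigma)$ is small, then
\begin{equation}\label{eq: chart}
\theta\circ(d\Phi_x)_w=I+O(\ell),\qquad(1-O(\ell))|w|\le d(x,\Phi_x(w))\le|w| .
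\end{equation}
The first estimate follows from (\ref{eq: var}) and Gronwall's inequality. For the second, parametrize $\sigma$ by arclength. Its total geodesic curvature is $O(\ell)$ by Lemma~\ref{lem: flat}. By convexity of $d(x,\cdot)$, the quantity $\la\sigma',\nabla d(x,\cdot)\ra$, which starts at $1$, decreases by at most this total curvature.

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
Fix $t$. Put $q=c(t-\tau)$ and $\rho=d(q,\cdot)$, and on $H_t$ define $\nu=\theta(\nabla\rho)-e_0$. Then $\nu(c(t))=0$. For $v$ tangent to $H_t$,
\[d\nu(v)=\theta(\nabla_v\nabla\rho)+\theta(Uv)-\omega(v)\nu .\]
Let $\mu>0$ be the sum of $u$ and the least eigenvalue of $\mathrm{Hess}\,\rho$ on $\nabla\rho^\perp$. Both Hessians have eigenvalue ratio at most $a^2$. So there is a small $\e_0=\e_0(n,a)>0$ such that, wherever $|\nu|\le\e_0$,
\begin{equation}\label{eq: mono}
\la d\nu(v),\theta(v)\ra\ge\tfrac12\mu|v|^2,\qquad|d\nu(v)|\le2a^2\mu|v| .
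\end{equation}
In particular, a $\theta$-segment $\sigma$ on which $|\nu|\le\e_0$ satisfies
\begin{equation}\label{eq: ell}
\ell(\sigma)\le2\,|\nu(\sigma(1))-\nu(\sigma(0))| .
\end{equation}

Put $\Phi=\Phi_{c(t)}$ and $N=\nu\circ\Phi$. Let $B\subset E_0$ be the largest closed ball centered at $0$ on which $|N|\le\e_0$, allowing $B=E_0$. By (\ref{eq: ell}) and (\ref{eq: chart}), $\theta\circ d\Phi=I+O(\e_0)$ on $B$. After decreasing $\e_0$, we deduce from (\ref{eq: mono}) that on $B$
\[\la dN(v),v\ra\ge\tfrac13\mu|v|^2,\qquad|dN(v)|\le3a^2\mu|v|.\]
Integrating along segments shows that $N$, and hence $\Phi$, is injective on $B$, and that Lemma~\ref{lem: qs} applies with $\delta=1/(9a^2)$. If $B\ne E_0$, then $|N|=\e_0$ somewhere on $\partial B$. Lemma~\ref{lem: qs} then gives $|N|\ge\e_1$ on all of $\partial B$, with $\e_1=\e_1(n,a)>0$.

Let $c'\in\mathcal C$. The geodesic segment from $q$ to $c'(t-\tau)$ has length at most $2D$. Push it along flow lines into $H_t$. The result is a $C^1$ path from $c(t)$ to $c'(t)$. Suppose that the point $x$ of this path comes from $x'$. Then $|\nu(x)|$ is at most the angle at $x$ between $q$ and $x'$. Since $d(x,q)\ge\tau$ and $d(q,x')\le2D$, triangle comparison gives $|\nu(x)|\le\arcsin(2\e)\le3\e$.

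When $3\e<\e_1$, the lift of this path under $\Phi$ that starts at $0$ cannot reach $\partial B$. So $c'(t)=\Phi(y)$ for some $y\in B$ with $|N(y)|\le3\e$. By (\ref{eq: ell}) and (\ref{eq: chart}), $|y|\le2D$, which shows that $c'(t)\in B^2_t$.

For the $c'$ that realizes $D(t)$ we have $|y|\ge D$. By Lemma~\ref{lem: qs}, $|N|=O(\e)$ on $B\cap B(0,10LD)$. For large $t$ this forces $B(0,10LD)\subset B$. On this smaller ball $\theta\circ d\Phi=I+O(\e)$, so its image contains $B^{9L}_t$. By (\ref{eq: ell}),
\begin{equation}\label{eq: small}
\ell(\sigma)=O(\e)\quad\text{for every $\theta$-segment $\sigma$ in }B^{9L}_t.
\end{equation}

For $x\in B^L_t$, the map $\Phi^{-1}\circ\Phi_x$ on $B(0,3LD)$ therefore has derivative $I+O(\e)$. It is injective, and its image contains $\Phi^{-1}(B^L_t)$. Together with (\ref{eq: chart}) this proves (i).

Applying this with $4L$ in place of $L$, we have $d(\Phi_x^{-1})=(I+O(\e))\theta$ along the $\theta$-segment from $y$ to $z$. Integration gives (ii) with error $O(\e|\vv{yz}|)$. Reversing the order of the three points gives the error $O(\e|\vv{xy}|)$.
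\end{proof}

\begin{proof}[Proof of {\rm(iii)} and {\rm(iv)}]
The function $y$ is $C^1$ by the implicit function theorem. Put $\sigma(r,t)=\Phi_{c(t)}(ry(t))$ and $\ell=\ell(\sigma(\cdot,t))$, so that $\ell=O(\e)$. A bar will denote the average over $r\in[0,1]$, with tensors read in the trivialization $\theta$. Thus $\ell=\bar u|y|$.

We have $\partial_t\sigma=T+Y_0$, where $Y_0\perp T$ and $Y_0$ vanishes at $r=0,1$. By (\ref{eq: var}),
\[\partial_r\theta(Y_0)=y'+\theta(U\partial_r\sigma)+O(u|y||Y_0|).\]
Integrating, we get $Y_0=O(\ell)$ and
\begin{equation}\label{eq: velocity}
y'=-\bar Uy+O(\ell^2).
\end{equation}

Let $Z(r,t)$ be the Levi-Civita parallel field along $\sigma(\cdot,t)$ with $Z(1,t)=T$, and put $\eta=e_0-\theta(Z(0,t))$. In the trivialization $\theta$, parallel transport along $\sigma(\cdot,t)$ is $I+O(\ell)$. Integrating $\partial_r\theta(Z)=-\omega(\partial_r\sigma)\theta(Z)$ gives
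\[\eta=\bar Uy+O(\ell^2)=\bar Uy+O(\e\bar u|y|).\]
Next, $\nabla_r\nabla_tZ=R(\partial_r\sigma,\partial_t\sigma)Z$ and $\nabla_tZ(1,t)=0$. Both $\partial_t\sigma$ and $Z$ are $T+O(\e)$, and $\omega(T)=0$. With $\mathcal Rv=-R(v,T)T$ we obtain
\[\eta'=-\bar{\mathcal R}y+O(\e\bar\kappa|y|).\]

On $E_0$ we have $\bar u\le\bar U\le a^2\bar u$ and $\bar\kappa\le\bar{\mathcal R}\le a^2\bar\kappa$. By the Kantorovich inequality, a positive symmetric operator with eigenvalue ratio at most $a^2$ turns vectors by an angle of at most $\alpha$. So for a unit vector $e$ as in (iii),
\[\la\bar Uy,e\ra\ge\bar u|y|\sin\delta,\qquad\la\bar{\mathcal R}y,e\ra\ge\bar\kappa|y|\sin\delta .\]
For small $\e$ these terms dominate the errors, which proves (iii).

In (iv), the isometry $\g$ preserves the field $\theta^{-1}(y)$, so $\Phi_{c(t)}(jy)=\g^jc(t)$. Choose $j\ge1$ with $D\le j|y|\le3LD$. Since $u$ is $\g$-invariant, (\ref{eq: small}) gives $j\ell=O(\e)$. Hence $\ell=O(|y|/\tau)$, and (\ref{eq: velocity}) completes the proof.
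\end{proof}

\section{On pinched second order equations}\label{app: ode}

This appendix proves Lemma~\ref{lem: compare}. For $y\ne0$, let $K(y)$ be the closed cone of vectors that make an angle of at most $\alpha$ with $y$. The following is a special case of a minimax principle of E.~Asplund and V.~Pt\'ak~\cite{AP}.

\begin{lem}\label{lem: linear}
Let $w,z,w^*,z^*\in E_0$ with $w,z\ne0$. For $y=pw+qz$ write $y^*=pw^*+qz^*$, and suppose that $y^*\in K(y)$ whenever $y\ne0$. Then $y^*=0$ whenever $y=0$, and there is $\mu\ge0$ such that
\begin{equation}\label{eq: common}
\Big|y^*-\frac{a^2+1}2\mu y\Big|\le\frac{a^2-1}2\mu|y|\qquad\text{for both }y=w\text{ and }y=z .
\end{equation}
\end{lem}

\begin{proof}
If $y=0$, then $y^*\pm\lambda z^*\in\pm K(z)$ for all $\lambda>0$. Letting $\lambda\to 0$ gives $y^*=0$.

For $\mu\ge 0$, inequality (\ref{eq: common}) says that the quadratic form $q_\mu(y)=\la y^*-\mu y,y^*-a^2\mu y\ra$ is nonpositive at $y$. For $y\ne0$, the set of such $\mu$ is a closed interval. It contains $\mu(y)=|y^*|/(a|y|)$, because $y^*\in K(y)$.

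Suppose that the intervals for $w$ and $z$ are disjoint, and choose $\mu$ strictly between them. Then $q_\mu(w)>0$ and $q_\mu(z)>0$. After replacing $z$ by $-z$ if necessary, $q_\mu$ is positive on the whole segment from $w$ to $z$. In particular $y\ne0$ on that segment, so $\mu(y)$ is continuous there and takes the value $\mu$. At such a point $q_\mu(y)\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: compare}]
Inequality (\ref{eq: common}) implies $\la y^*,y\ra\ge\mu|y|^2$ and $|y^*|\le a^2\mu|y|$. At a point where $w$ and $z$ are differentiable, admissibility gives $-y'\in K(y)$ for every linear combination $y$ that is nonzero at the point. By Lemma~\ref{lem: linear}, both $m_w$ and $m_z$ lie in an interval $[\mu,a^2\mu]$. This proves the first assertion.

Applying Lemma~\ref{lem: linear} to the pair $y,z$ gives $|y'|\le a^2|y||z'|/|z|$. So $|y'|\le C|y|$ almost everywhere, with one constant for all linear combinations $y$. Mollify $w$ and $z$ at a small scale $h$. Over a time interval of length $4h$ the direction of each nonzero $y$ changes by $O(h)$. By admissibility, the mollified curves therefore satisfy
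\[-y'\in K(y),\qquad y''\in K(y)\]
once $a$ is replaced by $(a+\beta)/2$ in the definition of $K$. Their first derivatives converge almost everywhere as $h\to0$. So, after renaming $a$, it suffices to treat smooth curves that satisfy these two inclusions.

We may assume that $m_w(t_2)>0$. Since $\la w'',w\ra\ge0$, the function $|w|$ is convex, so $m_w>0$ on $[t_1,t_2]$, and then also $m_z>0$. Put
\[m=m_w,\qquad\zeta=-z',\qquad v=|\zeta|^2/\la\zeta,z\ra .\]
The Cauchy--Schwarz inequality gives $m_z\le v$. Squaring (\ref{eq: common}) for $y^*=-y'$ gives
\[|\zeta|^2\le(1+a^2)\mu\la\zeta,z\ra-a^2\mu^2|z|^2\le a^2\mu\la\zeta,z\ra.\]
Hence $v\le a^2\mu\le a^2m$.

Now apply Lemma~\ref{lem: linear} to $y^*=y''$, and call the resulting constant $\kappa$. Then
\[m'=2m^2-\frac{|w'|^2+\la w'',w\ra}{|w|^2}\le m^2-\kappa,\qquad v'=v^2-\frac{\la z'',2\zeta-vz\ra}{\la\zeta,z\ra}.\]
Since $|2\zeta-vz|=v|z|$, inequality (\ref{eq: common}) yields
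\[\la z'',2\zeta-vz\ra\le(a^2+1)\kappa\la\zeta,z\ra-\kappa v|z|^2\le a^2\kappa\la\zeta,z\ra .\]
So $v'\ge v^2-a^2\kappa$.

The function $W=\beta^2m-v$ lies between $(\beta^2-a^2)m$ and $\beta^2m$, and it satisfies $W'\le\beta^2m^2-v^2$. Therefore
\[(\log W)'\le\frac{\beta^2m^2-v^2}{W}=-\frac{2(v-\beta m)}{\beta-1}-\frac{(\beta+1)(v-\beta m)^2}{(\beta-1)W}\le-\frac{2(v-\beta m)}{\beta-1}.\]
It follows that the logarithmic derivative of $|w|^\beta W^{(\beta-1)/2}|z|^{-1}$ is at most
\[-\beta m-(v-\beta m)+m_z\le0.\]
Since $W$ is comparable to $m_w$, the lemma follows.
\end{proof}

\end{document}
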